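\documentclass[11pt,reqno]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Anisotropic lattice Yang--Mills:\\ a short proof of the mass gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shen recently proved that the 3D lattice Yang--Mills model has a mass gap,
uniformly in the coupling $\beta_{12}$, when $\beta_{13}$ and $\beta_{23}$ are
small. We give a short self-contained proof of this theorem, with better
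constants. It rests on the observation that in 2D Yang--Mills the two sides of a
monotone staircase are exactly independent. With this, the planar topology and
the enumeration of chains of clusters in the original proof are no longer needed,
and the only estimate is a geometric series over lattice paths. The same argument
gives Shen's extension to higher dimensions.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

Fix $N\ge2$ and a finite rectangular box $\Lambda\subset\Z^n$. A configuration
$Q$ assigns a matrix $Q_e\in\SU(N)$ to every oriented edge of $\Lambda$, in such a
way that reversing the edge inverts the matrix. Each plaquette $p$ of $\Lambda$
is given an orientation, and $W_p$ denotes the trace of the ordered product of the
four matrices around it. Thus $|W_p|\le N$, and $\Re W_p$ does not depend on the
orientation. Given finite couplings $\beta_{ij}\ge0$ for $i<j$, put
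$\beta_p=\beta_{ij}$ when $p$ is spanned by the directions $i$ and $j$. The
Yang--Mills measure with free boundary conditions is
\begin{equation}\label{eq:measure}
 \dd\mu(Q)=\frac1Z\prod_{p}e^{N\beta_p\Re W_p}\prod_{e}\dd Q_e ,
\end{equation}
where $e$ runs over the positively oriented edges and $\dd Q_e$ is normalized Haar
measure. We use the convention
$\Cov_\mu(F,G)=\mu(F\overline G)-\mu(F)\overline{\mu(G)}$, and $d(p,p')$ stands for
the $\ell^1$ distance between the vertex sets of $p$ and $p'$.

\begin{theorem}\label{theo:main}
Let $n=3$ and $N\ge 2$. Let $\beta_{12}$ be arbitrary, and assume that
\begin{equation}\label{eq:small}
 N^2\max(\beta_{13},\beta_{23})\le b_*:=\frac1{1152}.
\end{equation}
Then, for every box $\Lambda$ and all plaquettes $p,p'$ of $\Lambda$,
\begin{equation}\label{eq:main}
 |\Cov_\mu(W_p,W_{p'})|\le 288\,N^2\,6^{-d(p,p')} .
\end{equation}
In this bound either trace may be replaced by its conjugate or by its real part.
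\end{theorem}

The proof is completed in Section~\ref{sec:counting}. Theorem~\ref{theo:main}
contains the main theorem of Shen \cite{Shen26}, which asserts the bound
$CN^22^{-d(p,p')/2}$ for some absolute constants $b_*$ and $C$. (The values
obtained there, without optimization, are $b_*\approx4\cdot10^{-9}$ and
$C\approx10^{16}$.) When all the couplings are small, exponential decay goes back
to Osterwalder and Seiler \cite{OS78}; see \cite{SZZ23} for a smallness condition
that is uniform in $N$.

The version of the theorem for higher dimensions is also due to \cite{Shen26},
again with different constants.

\begin{theorem}\label{theo:high-dim}
Let $n\ge4$ and $N\ge2$. Let $\beta_{2a-1,2a}$ be arbitrary for
$1\le a\le\lfloor n/2\rfloor$, and assume that all other couplings satisfy
$N^2\beta_{ij}\le1/(32n^4)$. Then, for every box $\Lambda$ and all plaquettes
$p,p'$ of $\Lambda$,
\[
 |\Cov_\mu(W_p,W_{p'})|\le 32\,n^2N^2\,(2n)^{-d(p,p')} ,
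\]
and likewise for conjugates and real parts.
\end{theorem}

The few changes needed for Theorem~\ref{theo:high-dim} are given in
Section~\ref{sec:higher}.

Our starting point is that of \cite{Shen26}: take two replicas of the field, and
represent the small couplings by a sparse random set of marked plaquettes. This
step has its roots in \cite{Percus75,Aizenman82,ES88}, and replicas were applied to
finite gauge groups in \cite{For22,AC25}. Removing a plaquette weight by
integrating one of its edges is the classical mechanism behind the solvability of
2D Yang--Mills, see e.g.\ \cite{Driver89}. Finally, we separate $p$ from $p'$ by a
construction from Lipschitz percolation \cite{DDGHS10} and entanglement percolation
\cite{GH10}, in which paths go down for free but can go up only at rare places. Our
paths are a variant of the admissible paths of Grimmett and Holroyd
\cite[Section~4]{GH10}, and Lemma~\ref{lem:count} adapts the path count of those
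two papers. What we add is the observation that a separating surface of this shape
decouples the 2D layers exactly (Lemma~\ref{lem:indep}). All steps are proved
below. We close the introduction with three comments.

\begin{enumerate}
\item
The difficulty in the theorem is that two nested loops in a layer are correlated,
even when they are far apart, so it is not enough that the marks fail to
percolate. In \cite[Sections~3 and~4]{Shen26} this is handled by integrating along
dual spanning trees, proving that each leftover plaquette is surrounded by a
circuit, and enclosing the clusters of marks in boxes. One then bounds the
diameters of the boxes, counts lattice animals, and counts chains of animals with
overlapping boxes. None of these steps occurs here. We cut each layer along a
monotone staircase, which cannot close up into a loop, so nesting never arises.
\item
The proof applies as written to plaquette-dependent couplings, and to arbitrary
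bounded functions of the edge variables of $p$ and of $p'$.
\item
The paper \cite{Shen26} also proves Gibbs uniqueness and treats a model with
staggered couplings. We do not revisit those two results.
\end{enumerate}

\section{Setup: replicas and marks}
\label{sec:setup}

Until Section~\ref{sec:higher} we take $n=3$ and assume \eqref{eq:small}. Let $F$
and $G$ be measurable functions of the edge variables of $p$ and of $p'$
respectively, with $|F|\le1$ and $|G|\le1$.

A plaquette is \emph{horizontal} if it is spanned by the directions $1$ and $2$,
and \emph{vertical} otherwise. Denote by $T$ the set of vertical plaquettes of
$\Lambda$, and by $\mu_0$ the probability measure \eqref{eq:measure} with $\beta_r$
replaced by $0$ for all $r\in T$.

For a pair of configurations $\mathbf Q=(Q^1,Q^2)$, a superscript on a function
indicates the configuration at which it is evaluated. For $r\in T$ let
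\[
 H_r=\exp\big(N\beta_r(2N+\Re W_r^1+\Re W_r^2)\big)-1 .
\]
This function is symmetric in $Q^1$ and $Q^2$, and for some constant $c>0$,
\begin{equation}\label{eq:density}
 \dd\mu^{\otimes2}=c\prod_{r\in T}(1+H_r)\,\dd\mu_0^{\otimes2}.
\end{equation}
The exponent in $H_r$ lies in $[0,q]$, where $q:=4b_*=1/288$. Hence
$0\le H_r/(1+H_r)\le1-e^{-q}\le q$.

Sample $\mathbf Q$ from $\mu^{\otimes2}$. Given $\mathbf Q$, form a set
$R\subseteq T$ of \emph{marked} plaquettes by including each $r$ independently with
probability $H_r/(1+H_r)$. We write $\Prob$ and $\E$ for the resulting probability
and expectation. For every $S\subseteq T$ we have
\begin{equation}\label{eq:sparse}
 \Prob(R\supseteq S)\le q^{|S|},
\end{equation}
because this holds conditionally on $\mathbf Q$. The conditional probability of
$R=S$ is $\prod_{r\in S}H_r\big/\prod_{r\in T}(1+H_r)$. Therefore, with
$Y=(F^1-F^2)\overline{G^1}$, the independence of the replicas and
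\eqref{eq:density} give
\begin{equation}\label{eq:expansion}
 \Cov_\mu(F,G)=\E[Y],\qquad
 \E\big[Y\mathbf 1_{R=S}\big]=c\,\mu_0^{\otimes2}\Big(Y\prod_{r\in S}H_r\Big).
\end{equation}

\section{Integration along a staircase}
\label{sec:staircase}

Let $\ee_1,\ee_2,\ee_3$ be the unit vectors, and order points coordinatewise. Each
plaquette $f$ has a smallest vertex $f^-$ and a largest vertex $f^+$. Call
$D\subseteq\Z^3$ a \emph{lower set} if $y\le x$ and $x\in D$ imply $y\in D$. An edge
or a plaquette is \emph{inside} if all its vertices are in $D$, \emph{outside} if
none of them is, and \emph{cut} otherwise. For a lower set,
\begin{equation}\label{eq:cut}
 f\text{ is cut}\quad\Longleftrightarrow\quad f^-\in D\ \text{ and }\ f^+\notin D .
\end{equation}

\begin{lemma}\label{lem:indep}
Let $D$ be a lower set. Under $\mu_0$, the family of inside edge variables is
independent of the family of outside edge variables.
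\end{lemma}

\begin{proof}
The density of $\mu_0$ is proportional to the product of the weights
$e^{N\beta_f\Re W_f}$ of the horizontal plaquettes. If $f$ is not cut, its weight
involves only inside edges or only outside edges. So it suffices to show that the
product of the weights of the cut horizontal plaquettes becomes a constant when it
is integrated over the cut edges.

We remove these weights one at a time, see Figure~\ref{fig:staircase}. Among the
cut horizontal plaquettes that remain, take $f$ such that $x=f^-$ maximizes
$x_1-x_2$. By \eqref{eq:cut}, one of the two edges
\[
 \{x,\;x+\ee_1\},\qquad\{x+\ee_1,\;x+\ee_1+\ee_2\}
\]
is cut; call it $e$. The only other horizontal plaquette of $\Z^3$ that contains $e$
has smallest vertex $x-\ee_2$ in the first case and $x+\ee_1$ in the second. By
maximality, it is not among those that remain. Thus $Q_e$ occurs in the remaining
product only once, in the weight of $f$. Haar measure is invariant under
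translations and inversion, so integrating over $Q_e$ turns this weight into the
constant $\int e^{N\beta_f\Re\Tr g}\,\dd g$. Repeat until no weight remains.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,font=\small]
  \foreach \x/\y/\n in {5/0/1,4/0/2,3/0/3,3/1/4,3/2/5,2/2/6,1/2/7,1/3/8,0/3/9}{
    \fill[orange!20] (\x,\y) rectangle ++(1,1);
    \node at (\x+.5,\y+.5) {$\n$};}
  \draw[gray!60] (0,0) grid (6,4);
  \draw[red!75!black,line width=2pt]
    (5,0)--(6,0) (5,0)--(5,1) (4,0)--(4,1) (3,1)--(4,1) (3,2)--(4,2)
    (3,2)--(3,3) (2,2)--(2,3) (1,3)--(2,3) (1,3)--(1,4);
  \foreach \x in {0,...,6}{\foreach \y in {0,...,4}{
    \filldraw[fill=white] (\x,\y) circle (2.6pt);}}
  \foreach \x/\y in {0/0,0/1,0/2,0/3,1/0,1/1,1/2,1/3,2/0,2/1,2/2,3/0,3/1,3/2,4/0,5/0}{
    \fill (\x,\y) circle (2.6pt);}
\end{tikzpicture}
\caption{A lower set (black vertices) seen in one layer. The cut plaquettes are
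numbered in the order of removal. Each is removed by integrating the thick edge on
its bottom or right side.}
\label{fig:staircase}
\end{figure}

Next we build a lower set that contains $p$ and cuts no marked plaquette. A
\emph{path} is a finite sequence of points of $\Z^3$, possibly a single point, in
which every increment is one of
\[
 \underbrace{-\ee_1,\quad-\ee_2,\quad-\ee_3}_{\text{descents}},\qquad
 \underbrace{\ee_1+\ee_3,\quad\ee_2+\ee_3}_{\text{jumps}} .
\]
Each jump leads from $r^-$ to $r^+$ for exactly one vertical plaquette $r$ of
$\Z^3$. For $S\subseteq T$, a path is \emph{$S$-admissible} if the plaquettes of
all its jumps belong to $S$. Put
\[
 u=p^+,\qquad v=(p')^-,
\]
and let $D_S$ be the set of endpoints of the $S$-admissible paths that start at $u$.

\begin{lemma}\label{lem:cov}
We have $|\Cov_\mu(F,G)|\le2\,\Prob(v\in D_R)$.
\end{lemma}

\begin{proof}
Fix $S\subseteq T$ with $v\notin D_S$. Descents are always allowed, so $D_S$ is a
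lower set. Since $u\in D_S$ and $v\notin D_S$, the plaquette $p$ is inside and $p'$
is outside. If $r\in S$ and $r^-\in D_S$, then a jump shows that $r^+\in D_S$.
By \eqref{eq:cut}, $S$ therefore splits into a set $S_{\rm in}$ of inside plaquettes
and a set $S_{\rm out}$ of outside plaquettes. Lemma~\ref{lem:indep}, applied to
both replicas, gives
\[
 \mu_0^{\otimes2}\Big(Y\prod_{r\in S}H_r\Big)
 =\mu_0^{\otimes2}\Big((F^1-F^2)\prod_{r\in S_{\rm in}}H_r\Big)\;
  \mu_0^{\otimes2}\Big(\overline{G^1}\prod_{r\in S_{\rm out}}H_r\Big).
\]
The first factor on the right vanishes, because its integrand is antisymmetric in
$Q^1$ and $Q^2$. By \eqref{eq:expansion} we conclude that
$\Cov_\mu(F,G)=\E[Y\mathbf 1_{v\in D_R}]$, and $|Y|\le2$.
\end{proof}

\section{Counting paths}
\label{sec:counting}

Define the height of a point by $h(x)=\sum_ix_i$. A descent lowers the height by
$1$ and a jump raises it by $2$.

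\begin{lemma}\label{lem:count}
We have $\Prob(v\in D_R)\le4\cdot6^{\,h(u)-h(v)}$.
\end{lemma}

\begin{proof}
Write $k(\pi)$ and $j(\pi)$ for the numbers of jumps and descents of a path $\pi$.
If $v\in D_R$, then a shortest $R$-admissible path from $u$ to $v$ is
self-avoiding. The jumps of a fixed self-avoiding path $\pi$ use distinct
plaquettes, so by \eqref{eq:sparse} it is $R$-admissible with probability at most
$q^{k(\pi)}$. Every path from $u$ to $v$ satisfies $2k(\pi)-j(\pi)=h(v)-h(u)$. Hence
\[
 \Prob(v\in D_R)\le\sum_{\pi:\,u\to v}q^{k(\pi)}
 =6^{\,h(u)-h(v)}\sum_{\pi:\,u\to v}(36q)^{k(\pi)}\,6^{-j(\pi)} .
\]
Enlarge the last sum to all paths that start at $u$. Each step is one of two jumps
or one of three descents, so the enlarged sum equals
\[
 \sum_{\ell\ge0}\Big(2\cdot36q+\frac36\Big)^{\ell}
 =\sum_{\ell\ge0}\Big(\frac34\Big)^{\ell}=4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
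A reflection $x_i\mapsto-x_i$ carries $\mu$ to the measure with the same couplings
on the reflected box, since Haar measure is invariant under inversion and
$\Re W_f$ does not depend on the orientation of $f$. It also preserves $d(p,p')$ and
our assumptions on $F$ and $G$. We may therefore assume that the centers $z,z'$ of
$p,p'$ satisfy $z\le z'$.

The distance $d(p,p')$ is the sum, over the coordinate axes, of the distances
between the projections of the two closed squares. It is thus at most
$\|z'-z\|_1=h(z')-h(z)$. As $h(u)=h(z)+1$ and $h(v)=h(z')-1$, we obtain
\begin{equation}\label{eq:height}
 h(v)-h(u)\ge d(p,p')-2 .
\end{equation}
Lemmas~\ref{lem:cov} and~\ref{lem:count} now give
\[
 |\Cov_\mu(F,G)|\le8\cdot6^{\,2-d(p,p')}=288\cdot6^{-d(p,p')} .
\]
Take $F=W_p/N$ and $G=W_{p'}/N$, or their conjugates or real parts.
\end{proof}

\section{Higher dimensions}
\label{sec:higher}

\begin{proof}[Proof of Theorem~\ref{theo:high-dim}]
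Call a plaquette horizontal if it is spanned by a pair of directions $(2a-1,2a)$,
and vertical otherwise. Section~\ref{sec:setup} then holds with $q=1/(8n^4)$.

The pairs are disjoint, so two horizontal plaquettes that share an edge have the
same value of $a$. In the proof of Lemma~\ref{lem:indep} we can therefore remove the
cut weights for one $a$ after another, with the directions $2a-1,2a$ in the roles of
$1,2$.

Paths now have the $n$ descents $-\ee_i$, and a jump $\ee_i+\ee_j$ for each
vertical orientation $(i,j)$. Lemma~\ref{lem:cov} and its proof are unchanged. In
Lemma~\ref{lem:count} replace $6$ by $2n$. There are fewer than $n^2/2$ kinds of
jumps, so the ratio of the geometric series is at most
\[
 \frac{n^2}{2}\,(2n)^2q+\frac n{2n}=\frac34 ,
\]
and $\Prob(v\in D_R)\le4\,(2n)^{h(u)-h(v)}$. After reflections, \eqref{eq:height}
holds as before. Hence $|\Cov_\mu(F,G)|\le8\,(2n)^{2-d(p,p')}$, and the same
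choices of $F$ and $G$ finish the proof.
\end{proof}

\end{document}
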